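\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,xspace,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\fm}{\mathit{fm}}
\newcommand{\efm}{\mathit{expfm}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\TWONEXPTIME}{\textup{\textsf{2NEXPTIME}}\xspace}

\begin{document}

\title[]{An Elementary Path to Guarded Monotone Strict NP}
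\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guarded Monotone Strict NP (GMSNP) is the logic of problems that ask for a colouring of relational tuples without certain patterns. A theorem of Barsukov, Pinsker, and Rydval places its containment and FO-rewritability problems in \TWONEXPTIME. We give a short proof of this theorem that uses finite objects only. Its external ingredients are Ramsey's theorem, the Hales--Jewett theorem and, for FO-rewritability, Rossman's preservation theorem.

Every sentence is assigned a template of doubly exponential size, which can be computed by brute force. Containment amounts to a homomorphism between two templates, and FO-rewritability to a small family of ternary operations on a retract of the template. The second criterion also replaces a step of the original proof that does not hold as stated.
\end{abstract}

\maketitle

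\section{Introduction}

\emph{Guarded Monotone Strict NP} (GMSNP) is the part of existential second-order logic in which one can ask:
\begin{center}\vspace{0.5em}
{\it\parbox{0.8\textwidth}{Can the tuples of the input structure be coloured so that none of finitely many prescribed coloured patterns occurs?}}\vspace{0.5em}
\end{center}
It goes back to Madelaine~\cite{Madelaine} and to Bienvenu, ten Cate, Lutz, and Wolter~\cite{OBDA}. Colouring vertices instead of tuples gives the logic MMSNP of Feder and Vardi~\cite{FV}.

\subsection{A brief history of the two problems}
Feder and Vardi decided containment for MMSNP by translating sentences into finite structures and comparing these by homomorphisms. Their argument rests on the \emph{sparse incomparability lemma}, which replaces a structure by one that locally looks like a tree. The exact complexity was found by Bourhis and Lutz~\cite{BL}, and FO-rewritability for MMSNP was decided by Feier, Kuusisto, and Lutz~\cite{FKL}.

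For GMSNP, both questions were raised in~\cite{OBDA}. Barsukov, Pinsker, and Rydval treated containment in~\cite{BPRconf} and both problems in~\cite{BPR}, working with infinite homogeneous Ramsey structures. They asked whether the route of Feder and Vardi leads to their bound as well. We follow that route, with a substitute for sparse incomparability that applies to colourings of tuples.

\subsection{The logic GMSNP}
Let $\tau$ and $\sigma=\{X_1,\dots,X_n\}$ be disjoint finite relational signatures. A \emph{GMSNP $\tau$-sentence} has the form
\[
\Phi=\exists X_1,\dots,X_n\,\forall\bar x\ \bigwedge\nolimits_i\neg\phi_i ,
\]
where the \emph{forbidden patterns} $\phi_i$ are conjunctions of literals subject to two conditions.
\begin{itemize}
\item \emph{Monotonicity:} only $\sigma$-atoms may be negated in $\phi_i$.
\item \emph{Guarding:} the variables of each negated atom of $\phi_i$ all occur in a single non-negated $(\tau\cup\sigma)$-atom of $\phi_i$, its \emph{guard}.
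\end{itemize}
As in~\cite{BPR}, we write $\fm(\Phi)$ for the class of finite $\tau$-structures satisfying $\Phi$, and $\efm(\Phi)$ for the class of finite $(\tau\cup\sigma)$-structures in which no forbidden pattern is satisfiable.

\subsection{Containment \& FO-rewritability}
We study the following two problems.

\medskip
\noindent\underline{\textbf{Containment for GMSNP}}\\
INSTANCE: Two GMSNP $\tau$-sentences $\Phi_1$ and $\Phi_2$.\\
QUESTION: Does $\fm(\Phi_1)\subseteq\fm(\Phi_2)$ hold?

\medskip
\noindent\underline{\textbf{FO-rewritability for GMSNP}}\\
INSTANCE: A GMSNP $\tau$-sentence $\Phi$.\\
QUESTION: Is $\fm(\Phi)$ the class of finite models of a first-order sentence?

\medskip
\noindent Both inherit \TWONEXPTIME-hardness from MMSNP~\cite{BL,BPR}.

\subsection{Contribution}
We give a new proof of the matching upper bounds, which form the main theorem of~\cite{BPR}.

\begin{theorem}\label{thm:main}\leavevmode
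\begin{enumerate}
\item\label{main:cont} Containment for GMSNP belongs to \TWONEXPTIME.
\item\label{main:fo} FO-rewritability for GMSNP belongs to \TWONEXPTIME.
\end{enumerate}
\end{theorem}

The proof in~\cite{BPR} first reduces to connected sentences. It then rewrites them in a larger logic, applies the Ramsey theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}, passes to Fra\"{\i}ss\'e limits, and obtains canonical functions from extreme amenability. For FO-rewritability, it further uses Rossman's theorem~\cite{Rossman}, a reduction of Bodirsky and Mottet~\cite{BM}, and an algorithm of Larose, Loten, and Tardif~\cite{LLT}. Of these ingredients we keep only Rossman's theorem. The Ramsey statement that we need is proved in full from the theorems of Ramsey and of Hales and Jewett.

We leave the sentence $\Phi$ as it is. The \emph{type} of a short tuple in a member of $\efm(\Phi)$ records which parts of the forbidden patterns can be matched around it, and the types form a finite \emph{template} $T_\Phi$. We show that
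\begin{itemize}
\item $\fm(\Phi_1)\subseteq\fm(\Phi_2)$ if and only if $T_{\Phi_1}$ has a homomorphism to $T_{\Phi_2}$;
\item $\Phi$ is FO-rewritable if and only if a retract of $T_\Phi$ carries certain ternary operations.
\end{itemize}
Both conditions have certificates of size polynomial in the templates. Both are derived from one construction, which turns an arbitrary template into a locally tree-like input structure. Disconnected patterns need no separate treatment, because the empty tuple has a type too.

The second criterion does more than remove citations. The proof of part~(\ref{main:fo}) in~\cite{BPR} relies on a claim that fails for a very simple sentence (Remark~\ref{rem:gap}), so this part requires a different argument.

\subsection{Outline}
Section~\ref{sec:prelim} fixes conventions and states the three theorems that we cite. Section~\ref{sec:main} introduces templates and types, carries out the construction, and proves the two parts of Theorem~\ref{thm:main}.

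\subsection{Related work}
Most of our tools have close ancestors. Recording partial matches of forbidden patterns is an idea of Cherlin, Shelah, and Shi~\cite{CSS}; it reappears in the pieces of~\cite{HN} and was brought to GMSNP in~\cite{BKS}. Our templates are relatives of the orbit structures of~\cite{BM}, and their homomorphisms play the role of the recolourings of~\cite{BPR}. Section~\ref{sec:sparse} is the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, iterated as in~\cite{HN} to obtain local tree-likeness; see the survey~\cite{HK}. We claim no novelty for that technique, only for reducing it to the short form needed here.

In Section~\ref{sec:fo}, the one-tolerant power comes from~\cite{LLT}, and the ternary operations are a local form of directed J\'onsson terms~\cite{KKMM,BKaz}. Lemma~\ref{lem:walk} and the pigeonhole argument in Lemma~\ref{lem:bounded} follow Barto~\cite{Barto} and Barto and Bul\'{\i}n~\cite{BB}. Shrinking a consistent system, as in Lemma~\ref{lem:system}, is a method of Barto and Kozik~\cite{BKoz}. Dorochko and Wrona~\cite{DW} use similar propagation arguments to prove a dichotomy between FO-definability and \textsf{L}-hardness for a class of infinite-domain constraint satisfaction problems. Interpolation between two colourings of tuples also underlies the cut-homotopies of~\cite{BFHP}.

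\section{Preliminaries}\label{sec:prelim}

\subsection{Structures}
We write $[n]=\{1,\dots,n\}$. Structures are relational, finite, and non-empty, and $A$ denotes the domain of $\struct A$. The $\tau$-reduct of $\struct M$ is $\struct M^\tau$. The union of two structures is formed by uniting their domains and their relations.

\subsection{Logic}
We take $\tau$ to consist of the input symbols that occur in the given instance. Throughout, $k\geq1$ is the least common upper bound on all arities and on the number of variables in any forbidden pattern of the instance.

Equalities are never negated in a pattern, so we remove them by identifying variables. We then assign every negated atom to one of its guards. This splits each pattern into \emph{blocks}, each consisting of one non-negated atom, the guard of the block, and the negated atoms assigned to it. A \emph{fragment} is a conjunction of some of the blocks of one pattern.

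If $\struct A$ has a homomorphism to $\struct M^\tau$ for some $\struct M\in\efm(\Phi)$, then $\struct A\models\Phi$: pull back the $\sigma$-relations and use monotonicity. So the structures violating $\Phi$ form a class that is preserved under homomorphisms.

\begin{theorem}[Rossman~{\cite[Thm.~1.7]{Rossman}}]\label{thm:rossman}
A first-order sentence preserved under homomorphisms between finite structures is equivalent, on finite structures, to an existential positive sentence.
\end{theorem}

\subsection{Ramsey theory}
A \emph{line} of length $n$ over a set $E$ is a word $L\in(E\cup\{*\})^n$ with at least one star. For $e\in E$, the word $L(e)\in E^n$ arises by writing $e$ in place of every star.

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
For all $k$ and $c$ there is $N$ with the following property. If the subsets of $[N]$ of size at most $k$ are coloured with $c$ colours, then there is a $k$-element set within which the colour of a subset depends only on its size.
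\end{theorem}

\begin{theorem}[Hales and Jewett~\cite{HJ}]\label{thm:hj}
For every finite non-empty set $E$ and every $q$ there is $n\geq 1$ such that each $q$-colouring of $E^n$ is constant on $\{L(e)\mid e\in E\}$ for some line $L$.
\end{theorem}

\section{Containment \& FO-rewritability}\label{sec:main}

\subsection{Templates and complexes}
A \emph{scope} is a linearly ordered set with at most $k$ elements. Its subsets are scopes under the induced order.

A \emph{template} $T$ is a disjoint union of finite sets $T_0,\dots,T_k$ with the following additional data. For a scope $s$ of size $d$, identify $s$ with $[d]$ in increasing order and write $T(s)$ for $T_d$. Every $p\in T(s)$ has
\begin{itemize}
\item a \emph{restriction} $p|_v\in T(v)$ for each $v\subseteq s$, and
\item a set of \emph{facts}, which are $\tau$-atoms with arguments in $s$.
\end{itemize}
We require that $p|_s=p$, that $(p|_u)|_v=p|_v$ for $v\subseteq u\subseteq s$, and that the facts of $p|_v$ are the facts of $p$ with arguments in $v$.

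A \emph{homomorphism} $\xi\colon I\to T$ of templates maps each $I_d$ to $T_d$, commutes with restrictions, and makes every fact of $p$ a fact of $\xi(p)$. We write $I\to T$ if there is one. A \emph{subtemplate} is a subset closed under restrictions. We call $I$ \emph{connected} if $|I_0|=1$ and $I_1\neq\emptyset$. A template $I$ in which the restriction $I_1\to I_0$ is onto is a disjoint union of connected \emph{components}, and a homomorphism can be chosen on each of them separately.

A \emph{complex} over $I$ is a finite set $C$ of vertices covered by a family of \emph{faces}. A face is a pair $(s,p)$ of a scope $s\subseteq C$ and a \emph{label} $p\in I(s)$, and its \emph{subfaces} $(v,p|_v)$, $v\subseteq s$, must be faces as well. The complex is \emph{simple} if no set of vertices underlies two different faces. For $F\subseteq C$, the complex $C[F]$ consists of the faces contained in $F$. The $\tau$-structure $C^\tau$ has domain $C$, and its true atoms are the facts of the labels. A \emph{morphism} of complexes is a map of vertices that sends each face, in a strictly increasing way, onto a face with the same label.

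A \emph{simplex} consists of one face and its subfaces. It is a \emph{tree} of \emph{weight} $1$. Larger trees are obtained by taking two disjoint trees and identifying a face of one with an equally labelled face of the other, in increasing order; the weights are added. The identified face may be empty. The labels of a tree of weight $j$ lie in a subtemplate generated by at most $j$ elements.

\subsection{Types}
Fix a GMSNP $\tau$-sentence $\Phi$. A \emph{query} over a scope $s$ is obtained from a fragment by replacing some variables with elements of $s$ and quantifying the others existentially. Let $\struct M\in\efm(\Phi)$ and let $h\colon s\to M$ be any map. Its \emph{type} $\tp(h)$ is the set of all $(\tau\cup\sigma)$-atoms, equalities, and queries over $s$ that $h$ makes true in $\struct M$.

The types of all such maps form the template $T_\Phi$. The restriction to $v$ keeps the formulas over $v$, so that $\tp(h)|_v=\tp(h|_v)$, and the facts of a type are its $\tau$-atoms. All restriction maps of $T_\Phi$ are onto, since $h$ can be extended arbitrarily to a larger scope.

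\begin{lemma}\label{lem:compute}
The template $T_\Phi$ can be computed in doubly exponential time.
\end{lemma}
\begin{proof}
The number $N$ of atoms, equalities, and queries over $[k]$ is singly exponential in the size of the instance. The type of $h$ is unchanged if we pass to a substructure of $\struct M$ that contains the image of $h$ and witnesses for all true queries. Hence every type occurs in a member of $\efm(\Phi)$ with at most $k(N+1)$ elements. There are doubly exponentially many $(\tau\cup\sigma)$-structures of this size, and we inspect them all.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\struct M_1,\struct M_2\in\efm(\Phi)$, and let $h_1\colon s\to M_1$ and $h_2\colon s\to M_2$ have the same type. Then there are $\struct M\in\efm(\Phi)$ and type-preserving embeddings $g_i\colon\struct M_i\to\struct M$ with $g_1h_1=g_2h_2$.
\end{lemma}
\begin{proof}
Types contain atoms and equalities. So we may assume that $h_1=h_2=h$, that $M_1\cap M_2=h(s)$, and that both structures agree on this set. Let $\struct M$ be their union; both are substructures of it.

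Consider an assignment that satisfies a fragment in $\struct M$. Each block is evaluated inside $M_1$ or inside $M_2$, because its guard is. Let $\psi$ be the conjunction of the blocks that are not evaluated inside $M_1$. Then $\psi$ holds in $\struct M_2$, and each variable of $\psi$ has its value in $h(s)$ or outside $M_1$. Replace the former variables by preimages in $s$ and quantify the latter. This gives a query in $\tp(h)$, which therefore has witnesses in $\struct M_1$ too. The quantified variables do not occur in the other blocks. Thus the assignment can be turned into one that satisfies the fragment in $\struct M_1$, without changing any value that was already in $M_1$.

It follows that no pattern is satisfiable in $\struct M$, and that maps into $M_1$ satisfy the same queries in $\struct M$ as in $\struct M_1$. The case of $M_2$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:sound}
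Let $C$ be a non-empty simple complex over $T_\Phi$ such that $C[F]$ has a morphism to a tree whenever $|F|\leq k$. Then $C^\tau\models\Phi$.
\end{lemma}
\begin{proof}
Say that a map $h$ into a member of $\efm(\Phi)$ \emph{realises} a complex if $\tp(h|_s)=p$ for all of its faces $(s,p)$. Simplices can be realised by the definition of $T_\Phi$, and trees by Lemma~\ref{lem:glue} and induction. Hence every $C[F]$ with $|F|\leq k$ can be realised.

Expand $C^\tau$ to $\struct N$ by making true the $\sigma$-atoms that occur in labels. As $C$ is simple, an atom with arguments in a face holds in $\struct N$ exactly if it belongs to the label of that face. Suppose that an assignment $\alpha$ with image $F$ satisfies a pattern in $\struct N$, and let $h$ realise $C[F]$ in $\struct M\in\efm(\Phi)$. The values of the variables of each block form a face, because its guard holds. So $h\alpha$ satisfies every block in $\struct M$, which is impossible. Hence $\struct N\in\efm(\Phi)$.
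\end{proof}

Let $\struct A$ be a $\tau$-structure, and order its domain arbitrarily. For a scope $u\subseteq A$, let $T^{\struct A}(u)$ be the set of those $p\in T(u)$ whose facts include all atoms over $u$ that are true in $\struct A$. A \emph{labelling} of $\struct A$ in $T$ is a choice of $p_u\in T^{\struct A}(u)$ for all scopes $u\subseteq A$ such that $p_u|_v=p_v$ whenever $v\subseteq u$.

\begin{corollary}\label{cor:label}
We have $\struct A\models\Phi$ if and only if $\struct A$ has a labelling in $T_\Phi$.
\end{corollary}
\begin{proof}
The types in an expansion from $\efm(\Phi)$ form a labelling. Conversely, a labelling is a simple complex $C$ in which $C[F]$ is a simplex whenever $|F|\leq k$, and the identity is a homomorphism from $\struct A$ to $C^\tau$. Apply Lemma~\ref{lem:sound}.
\end{proof}

\subsection{Sparse Ramsey complexes}\label{sec:sparse}
Fix a connected template $I$ and a number $q$ of colours. Until Proposition~\ref{prop:transfer}, all complexes are over $I$.

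A complex $C$ is \emph{$m$-sparse} if $C[F]$ has a morphism to a tree of weight at most $2^m$ whenever $|F|\leq m$. It is \emph{$q$-Ramsey} if it satisfies the following condition.
\begin{center}\vspace{0.5em}
\framebox{\parbox{0.8\textwidth}{For every $q$-colouring of the faces of $C$ there is $\xi\colon I\to[q]$ such that each $p\in I$ labels some face $(s,p)$ whose subfaces $(v,p|_v)$, $v\subseteq s$, have the respective colours $\xi(p|_v)$.}}\vspace{0.5em}
\end{center}

\begin{theorem}\label{thm:sparse}
For every $m$ there is a simple complex over $I$ that is $m$-sparse and $q$-Ramsey.
\end{theorem}

The proof consists of repeating the following step.

\begin{lemma}\label{lem:step}
Let $\pi\colon P\to D$ be a morphism of complexes with $P$ simple, and let $\delta$ be a face of $D$. Then there are a simple complex $P'$ and a morphism $\pi'\colon P'\to D$ such that:
\begin{enumerate}
\item\label{step:1} for every $q$-colouring of the faces of $P'$ there is a morphism $\iota\colon P\to P'$ with $\pi'\iota=\pi$ for which all faces $\iota(e)$ with $\pi(e)=\delta$ have the same colour;
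\item\label{step:2} if $D$ is simple and $m$-sparse and $P$ is $(m+1)$-sparse, then $P'$ is $(m+1)$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the set of faces that $\pi$ maps to $\delta$. If $E=\emptyset$, take $P'=P$. Otherwise, let $n$ be given by Theorem~\ref{thm:hj} for $E$ and $q$. Let $V$ be the set of vertices that $\pi$ maps into $\delta$. For $x\in V$ and $e\in E$, let $e[x]$ be the vertex of $e$ with the same image as $x$, and put $*[x]=x$. Each line $L$ of length $n$ defines an injection
\[
\iota_L(x)=\begin{cases}(L_1[x],\dots,L_n[x])&\text{if }x\in V,\\ (L,x)&\text{if }x\in P\setminus V.\end{cases}
\]
The vertices and faces of $P'$ are the images of those of $P$ under all $\iota_L$, with the same orders and labels. Setting $\pi'(\iota_L(x))=\pi(x)$ defines a morphism. Let $P_L$ be the set of vertices in the image of $\iota_L$, and let $K$ be the set of vertices that $\pi'$ maps into $\delta$. Different sets $P_L$ meet only inside $K$.

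\begin{claim}
The complex $P'$ is simple, and $\iota_L$ is an isomorphism from $P$ to $P'[P_L]$.
\end{claim}
\begin{claimproof}
Suppose that $\iota_L(s)=\iota_{L'}(s')$, where $s$ underlies a face of $P$ and $s'\subseteq P$. It suffices to show that $s'$ underlies a face, and that the two faces have the same image. This is clear if $L=L'$. Otherwise $s,s'\subseteq V$. If $L$ and $L'$ have a star in a common position, then comparing this coordinate shows that $s=s'$ and that both maps agree on it. If not, then comparing at a star of $L$ shows that $s$ lies in a face from $E$, and comparing at a star of $L'$ shows the same for $s'$. So both sets underlie subfaces of members of $E$. Both take their order and label from the subface of $\delta$ on $\pi(s)=\pi(s')$.
\end{claimproof}

For (\ref{step:1}), note that the face $\iota_L(e)$ depends only on the word $L(e)$, for $e\in E$. Give this word the colour of that face, and let $\iota=\iota_L$ for a monochromatic line $L$.

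For (\ref{step:2}), let $F\subseteq P'$ have at most $m+1$ vertices. If $F$ lies in some $P_L$, we use the claim and the sparsity of $P$. If $F\subseteq K$, then $\pi'$ maps $P'[F]$ to the simplex on $\delta$, as $D$ is simple. In the remaining case, for some $L$, the set $F$ has a vertex in $P_L\setminus K$ and a vertex outside $P_L$. Then
\[
F_1=F\cap P_L\qquad\text{and}\qquad F_2=F\setminus(P_L\setminus K)
\]
have at most $m$ vertices each, and every face inside $F$ lies in one of them. Choose morphisms $h_i$ from $D[\pi'(F_i)]$ to trees of weight at most $2^m$. Since $F_1\cap F_2\subseteq K$, the set $\pi'(F_1\cap F_2)$ underlies a subface of $\delta$. Identify its images in the two trees. The result is a tree of weight at most $2^{m+1}$, and $h_1\pi'$ and $h_2\pi'$ combine to a morphism from $P'[F]$ to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For large $N$, the complex of all pairs $(s,p)$, with $s\subseteq[N]$ a naturally ordered scope and $p\in I(s)$, is $q$-Ramsey. To see this, colour each $s$ by the function that sends $p$ to the colour of $(s,p)$, and apply Theorem~\ref{thm:ramsey}. This complex need not be simple.

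Now let $D$ be any $q$-Ramsey complex. Take one simplex for each face of $D$, and identify their empty faces. The resulting complex $P$ is simple, is $j$-sparse for all $j$, and has an obvious morphism to $D$. Apply Lemma~\ref{lem:step} successively, once for each face of $D$, and call the final complex $C$.

Given a $q$-colouring of the faces of $C$, use part~(\ref{step:1}) for all steps in reverse order, each time pulling the colouring back. We obtain a morphism $P\to C$ under which the colour of a face of $P$ depends only on its image in $D$. This defines a colouring of $D$, for which we choose $\xi$. Every face of $D$ has its own simplex in $P$, so $\xi$ also works for the colouring of $C$. Thus $C$ is $q$-Ramsey.

One such round yields a simple $q$-Ramsey complex, and this is trivially $0$-sparse. By part~(\ref{step:2}), each further round raises the sparsity by one.
\end{proof}

\begin{proposition}\label{prop:transfer}
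Let $C$ be a simple, $m$-sparse, $q$-Ramsey complex over a connected template $I$, where $m\geq k$ and $q\geq|T_\Phi|$.
\begin{enumerate}
\item\label{tr:1} We have $C^\tau\models\Phi$ if and only if $I\to T_\Phi$.
\item\label{tr:2} If every subtemplate of $I$ generated by at most $2^m$ elements has a homomorphism to $T_\Phi$, then every substructure of $C^\tau$ with at most $m$ elements satisfies $\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $C^\tau$ has an expansion in $\efm(\Phi)$. Colour each face by its type in this expansion, and take the map $\xi\colon I\to T_\Phi$ provided by the Ramsey condition. For $p\in I$ and its face $(s,p)$, the type of $s$ is $\xi(p)$ and the type of each $v\subseteq s$ is $\xi(p|_v)$. So $\xi$ commutes with restrictions. It preserves facts because the facts of $p$ hold on $s$ in $C^\tau$.

Conversely, given $\xi\colon I\to T_\Phi$, replace each label $p$ with $\xi(p)$. This preserves trees and morphisms and can only add facts, so Lemma~\ref{lem:sound} gives $C^\tau\models\Phi$.

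For (\ref{tr:2}), let $|F|\leq m$ and map $C[F]$ to a tree of weight at most $2^m$. The labels of this tree lie in a subtemplate with a homomorphism to $T_\Phi$. Relabel the tree and $C[F]$ along it, and apply Lemma~\ref{lem:sound} again.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:main}(\ref{main:cont})}

\begin{proposition}\label{prop:containment}
We have $\fm(\Phi_1)\subseteq\fm(\Phi_2)$ if and only if $T_{\Phi_1}\to T_{\Phi_2}$.
\end{proposition}
\begin{proof}
``$\Leftarrow$'' A homomorphism turns labellings in $T_{\Phi_1}$ into labellings in $T_{\Phi_2}$, so Corollary~\ref{cor:label} applies.

``$\Rightarrow$'' Let $I$ be a component of $T_{\Phi_1}$. Take $C$ from Theorem~\ref{thm:sparse}, with $m=k$ and $q$ at least the size of both templates. By Proposition~\ref{prop:transfer}(\ref{tr:1}), we have $C^\tau\models\Phi_1$. Hence $C^\tau\models\Phi_2$, and the same proposition gives $I\to T_{\Phi_2}$.
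\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{main:cont})]
Compute both templates by Lemma~\ref{lem:compute}, guess a map between them, and check that it is a homomorphism.
\end{proof}

\begin{example}
Let $\Phi_1$ say that a graph has no $K_4$, and let $\Phi_2$ say that its undirected edges can be $2$-coloured without a monochromatic triangle. In a triangle, all three edges have the same $\Phi_1$-type, so a homomorphism $T_{\Phi_1}\to T_{\Phi_2}$ would give them the same colour. Hence the containment fails, which is Folkman's theorem~\cite{Folkman}. A Ramsey argument is therefore unavoidable in Proposition~\ref{prop:containment}.
\end{example}

\subsection{A proof of Theorem~\ref{thm:main}(\ref{main:fo})}\label{sec:fo}
A \emph{retract} of $T_\Phi$ is a subtemplate $T$ with a homomorphism $r\colon T_\Phi\to T$ that fixes $T$ pointwise. Its restriction maps are onto, because those of $T_\Phi$ are. A family $f$ of maps $T_d^3\to T_d$, $0\leq d\leq k$, is a \emph{tolerant operation} if it commutes with restrictions and, for all $a,y,b\in T_d$,
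\begin{itemize}
\item $f(a,y,a)=a$, and
\item every common fact of $a$ and $b$ is a fact of $f(a,y,b)$.
\end{itemize}
We call $T$ \emph{J\'onsson} if it satisfies the following condition.
\begin{center}\vspace{0.5em}
\framebox{\parbox{0.8\textwidth}{For all $d$ and all $a,b\in T_d$, there is a directed path from $a$ to $b$ using arcs of the form $f(a,a,b)\to f(a,b,b)$ with $f$ tolerant.}}\vspace{0.5em}
\end{center}

\begin{proposition}\label{prop:fo}
The following are equivalent.
\begin{enumerate}
\item\label{fo:1} $\Phi$ is FO-rewritable.
\item\label{fo:2} There is $m$ such that every structure violating $\Phi$ has a substructure with at most $m$ elements that violates $\Phi$.
\item\label{fo:3} $T_\Phi$ has a J\'onsson retract.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of ``\textup{(\ref{fo:1})}$\Leftrightarrow$\textup{(\ref{fo:2})}'']
Under (\ref{fo:1}), Theorem~\ref{thm:rossman} defines the violating structures by an existential sentence, and we let $m$ bound its number of quantifiers. Under (\ref{fo:2}), a universal sentence can forbid the finitely many small violating structures.
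\end{proof}

\begin{proof}[Proof of ``\textup{(\ref{fo:2})}$\Rightarrow$\textup{(\ref{fo:3})}'']
We may assume $m\geq k$. Let $T$ be a smallest subtemplate with $T_\Phi\to T$. Every homomorphism $T\to T$ is then a permutation, and its inverse, being one of its powers, is a homomorphism. In particular, $T$ is a retract.

Let $n>2^{m+k}(|\tau|k^k+2^k)$. Turn the sets $T_d^n$ into a template, with coordinatewise restrictions, by declaring an atom to be a fact of a tuple if it is a fact of at least $n-1$ entries. Next, identify every tuple that has $n-1$ entries equal to $a$ with $(a,\dots,a)$. As $n\geq3$, this is compatible with restrictions and facts. Call the quotient template $I$, and represent its elements by tuples that are constant whenever possible.

Let $J\subseteq I$ be generated by at most $2^m$ elements, so that $|J|\leq2^{m+k}$. The projection to a coordinate is a homomorphism $J\to T$ unless, for some $p\in J$, it loses a fact of $p$ or fails to commute with a restriction of $p$. Each fact and each restriction of $p$ rules out at most one coordinate. By the choice of $n$, some coordinate remains, so $J\to T\subseteq T_\Phi$.

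For a component of $I$, take $C$ from Theorem~\ref{thm:sparse} with $q\geq|T_\Phi|$. Proposition~\ref{prop:transfer}(\ref{tr:2}) and our assumption give $C^\tau\models\Phi$, so the component maps to $T_\Phi$ by Proposition~\ref{prop:transfer}(\ref{tr:1}). Altogether we obtain a homomorphism $w\colon I\to T$, which we view as an $n$-ary operation. After composing it with the inverse of $a\mapsto w(a,\dots,a)$, we have $w(a,\dots,a)=a$. For $i\in[n]$, put
\[
f_i(a,y,b)=w(\underbrace{b,\dots,b}_{i-1},y,\underbrace{a,\dots,a}_{n-i}).
\]
These operations are tolerant by the definition of $I$. They provide the required path, since $f_1(a,a,b)=a$, $f_i(a,b,b)=f_{i+1}(a,a,b)$, and $f_n(a,b,b)=b$.
\end{proof}

The implication ``(\ref{fo:3})$\Rightarrow$(\ref{fo:2})'' takes three lemmas. Fix a J\'onsson retract $T$ with retraction $r$, and an ordered $\tau$-structure $\struct A$. From now on, scopes are subsets of $A$. For any map $h$ from $A$ to a member of $\efm(\Phi)$, put $h[u]=r(\tp(h|_u))$. Then $h[u]|_v=h[v]$ for $v\subseteq u$, and every element of $T(u)$ has the form $h[u]$.

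Call $S\subseteq T_d$ \emph{convex} if $f(S,T_d,S)\subseteq S$ for all tolerant $f$. Singletons and the sets $T^{\struct A}(u)$ are convex. Convexity is preserved by intersections and by preimages under restriction maps. As these maps are onto, it is preserved by images as well.

A \emph{network} is a finite rooted graph-theoretic tree with at most two children per node, in which each node $x$ carries a scope $u_x$ and a convex \emph{list} contained in $T(u_x)$. A \emph{weak solution} assigns a value $p_x\in T(u_x)$ to each node so that adjacent nodes $x,y$ have the same restriction to $u_x\cap u_y$. It is a \emph{solution} if all values belong to the lists. For example, $x\mapsto h[u_x]$ is always a weak solution. Applying a tolerant operation nodewise to a solution, a weak solution, and a solution, in this order, gives a solution.

For a binary relation $P$ and a set $G$, let $G+P$ be the set of $P$-successors of elements of $G$.

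\begin{lemma}\label{lem:walk}
Fix two nodes of a network whose scopes have the same size $d$. Let $P,Q\subseteq T_d^2$ consist of the pairs of values taken at these nodes by solutions and by weak solutions, respectively. Let $G,H\subseteq T_d$ be such that $G+P=G$ and every element of $H$ has a $P$-successor in $H$. If $Q$ meets $G\times H$, then $G$ meets $H$.
\end{lemma}
\begin{proof}
Start from a pair in $Q\cap(G\times H)$, and follow $P$ backwards inside $G$ and forwards inside $H$ until cycles are reached. As $P\subseteq Q$, we find a $Q$-walk from an element $a$ of a $P$-cycle in $G$ to an element $b$ of a $P$-cycle in $H$. By moving $a$ further back along its cycle, we make the length $\ell$ of the walk a multiple of both cycle lengths. For the $\ell$-fold compositions, we then have $(a,a),(b,b)\in P^\ell$ and $(a,b)\in Q^\ell$.

Every tolerant $f$ satisfies $f(P,Q,P)\subseteq P$, and hence $f(P^\ell,Q^\ell,P^\ell)\subseteq P^\ell$. Applied to $(a,a),(a,b),(b,b)$, this gives $\bigl(f(a,a,b),f(a,b,b)\bigr)\in P^\ell$. Since $T$ is J\'onsson, a $P$-walk leads from $a$ to $b$. It cannot leave $G$, so $b\in G\cap H$.
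\end{proof}

A \emph{system} assigns a non-empty convex set $S(u)\subseteq T^{\struct A}(u)$ to every scope $u$ so that $S(u)|_v=S(v)$ whenever $v\subseteq u$.

\begin{lemma}\label{lem:system}
If there is a system, then $\struct A\models\Phi$.
\end{lemma}
\begin{proof}
Take an inclusion-minimal system $S$. If all its sets are singletons, it is a labelling, and Corollary~\ref{cor:label} applies. Suppose otherwise.

Call $(s,B)$ a \emph{candidate} if $B$ is a non-empty convex proper subset of $S(s)$ and $B|_v=S(v)$ for all $v\subsetneq s$. Candidates exist: take a minimal $s$ with $|S(s)|>1$ and a singleton $B$. Given a candidate, put
\[
S'(u)=\{p\in S(u)\mid p|_s\in B\}\ \text{ if }s\subseteq u,\qquad S'(u)=S(u)\ \text{ otherwise}.
\]
These sets are non-empty and convex, but by minimality they do not form a system. So $S'(u)|_v\neq S'(v)$ for some $v\subseteq u$, which is only possible if $s\subseteq u$ and $s\not\subseteq v$. For this $u$, choose $v$ minimal. Then $(v,S'(u)|_v)$ is again a candidate.

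By repeating this, we find a cycle of candidates $(s_0,B_0),\dots,(s_\ell,B_\ell)=(s_0,B_0)$ with $\ell\geq1$, and scopes $u_i\supseteq s_{i-1}\cup s_i$, such that
\[
s_{i-1}\not\subseteq s_i\qquad\text{and}\qquad B_i=\{p|_{s_i}\mid p\in S(u_i),\ p|_{s_{i-1}}\in B_{i-1}\}.
\]
Consider the network formed by the path $s_0,u_1,s_1,\dots,u_\ell,s_\ell$ with lists given by $S$. Let $P$ and $Q$ be the relations from its first to its last node. Then $B_0+P=B_0$. Every element of $S(s_0)\setminus B_0$ has a $P$-predecessor in $S(s_0)$, necessarily outside $B_0$. So there is a $P$-cycle $H\subseteq S(s_0)\setminus B_0$. By Lemma~\ref{lem:walk}, we reach a contradiction once we show that $Q$ meets $B_0\times H$.

Let $b\in H$ and $z=s_0\cap\dots\cap s_\ell$. As $z\subsetneq s_0$ and $(s_0,B_0)$ is a candidate, some $a\in B_0$ satisfies $a|_z=b|_z$. By Lemma~\ref{lem:glue}, there are maps $\alpha,\beta$ from $A$ to a single member of $\efm(\Phi)$ that agree on $z$ and satisfy $\alpha[s_0]=a$ and $\beta[s_0]=b$. Let $h_i$ agree with $\alpha$ on $s_0\cap\dots\cap s_i$ and with $\beta$ elsewhere. The maps $h_{i-1}$ and $h_i$ agree on $s_i$. So the values $h_i[s_i]$ and $h_{i-1}[u_i]$ form a weak solution. It starts with $h_0[s_0]=a$, and it ends with $b$ because $h_\ell=\beta$. Thus $(a,b)\in Q$.
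\end{proof}

A \emph{test} is a network in which each node $x$ is either \emph{marked} and has the list $T^{\struct A}(u_x)$, or is unmarked and has the list $T(u_x)$. Put $c=(k+1)4^{|T|}$.

\begin{lemma}\label{lem:bounded}
If $\struct A\not\models\Phi$, then some test with fewer than $2^{c+1}$ marked nodes has no solution.
\end{lemma}
\begin{proof}
Suppose first that all tests have solutions. The root values of the solutions of a test form a convex set, since every element of $T(u)$ is the root value of a weak solution. Two tests with root scope $u$ can be joined under a new root with scope $u$, which intersects their sets of root values. Hence, for each $u$, some test has a least such set $S(u)$, and this set is non-empty. The test with one marked node shows that $S(u)\subseteq T^{\struct A}(u)$. Let $v\subseteq u$. Placing a root with scope $v$ above the test for $u$ shows $S(v)\subseteq S(u)|_v$. Placing a root with scope $u$ above the test for $v$ shows $S(u)|_v\subseteq S(v)$. So $S$ is a system, contrary to Lemma~\ref{lem:system}.

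Now take an unsolvable test with as few marks as possible, and suppose that it has at least $2^{c+1}$ of them. For a node $x$, let $G_x$ be the set of values at $x$ of the solutions of the subtree rooted at $x$. To \emph{prune} at $x$ means to delete the proper descendants of $x$ and to unmark $x$. Let $H_x$ be the set of values at $x$ of the solutions of the test pruned at $x$. Then $G_x\cap H_x=\emptyset$.

Descend from the root to a leaf, always entering a subtree with the most marks. In each step, the number $j$ of marks in the current subtree stays at least $(j-1)/2$, so it takes more than $c$ different values. There are at most $c$ possible triples $(|u_x|,G_x,H_x)$. Hence some node $x$ and a descendant $y$ have the same triple $(d,G,H)$, while the subtree at $x$ has more marks than the subtree at $y$.

Let $W$ be the subtree at $x$, pruned at $y$, and let $P$ and $Q$ be the relations from $y$ to $x$ in $W$. Then $G_y+P=G_x$, and every element of $H_y$ has a $P$-successor in $H_x$. The network $W$ contains a mark. By minimality, erasing the marks of $W$ from the original test makes it solvable, and a solution shows that $Q$ meets $G_y\times H_x$. By Lemma~\ref{lem:walk}, the sets $G$ and $H$ meet, a contradiction.
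\end{proof}

\begin{proof}[Proof of ``\textup{(\ref{fo:3})}$\Rightarrow$\textup{(\ref{fo:2})}'']
Let $\struct A\not\models\Phi$, and take the test from Lemma~\ref{lem:bounded}. Some substructure $\struct B$ with at most $m=k2^{c+1}$ elements contains the scopes of all marked nodes. Suppose that $\struct B$ has an expansion in $\efm(\Phi)$. Extend the identity on $B$ arbitrarily to a map $h$ from $A$ to this expansion. Then $x\mapsto h[u_x]$ solves the test, which is impossible. Hence $\struct B\not\models\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{main:fo})]
Compute $T_\Phi$ by Lemma~\ref{lem:compute}, and guess a retract $T$ with its retraction. For every $d$ and all $a,b\in T_d$, guess a path from $a$ to $b$ together with a tolerant operation for each arc. A shortest path has fewer than $|T|$ arcs, so at most $|T|^3$ tables with at most $|T|^3$ entries each are needed. All conditions can be checked in doubly exponential time, and the answer is correct by Proposition~\ref{prop:fo}.
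\end{proof}

\begin{remark}\label{rem:gap}
The proof of Theorem~\ref{thm:main}(\ref{main:fo}) in~\cite{BPR} uses a finite relational structure $\struct T_\Phi$ of types. Its unary relations $U_{R,g}$ express facts, and its binary relations $E_{f,g}$ express that two types agree on given positions. It is claimed there that a connected $\Phi$ is FO-rewritable exactly if $\mathrm{CSP}(\struct T_\Phi)$ is FO-definable.

The forward implication fails for $\Phi=\forall x\,\neg(R(x)\wedge B(x))$. Let $g$ select the first position. Then $E_{g,g}$ is an equivalence relation, and $U_{R,g}$ and $U_{B,g}$ are disjoint non-empty unions of its classes. Consider an $E_{g,g}$-path of any length with one end in $U_{R,g}$ and the other in $U_{B,g}$. It has no homomorphism to $\struct T_\Phi$, but each of its proper substructures has one. By Theorem~\ref{thm:rossman}, $\mathrm{CSP}(\struct T_\Phi)$ is not FO-definable.

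The cause is that a one-tolerant polymorphism tolerates a missing fact, but not a disagreement between types. This is why our operations commute with restrictions exactly, and why only marked nodes are counted in Lemma~\ref{lem:bounded}.
\end{remark}

\section{Conclusion and outlook}

We have derived both upper bounds from one finite template and one combinatorial construction. Theorem~\ref{thm:sparse} does for GMSNP what the sparse incomparability lemma does for MMSNP, except that its complexes are far too large to give polynomial-time reductions. This is harmless here, since neither algorithm builds them. It does mean that the method has no immediate bearing on a complexity dichotomy for GMSNP.

The proof of Proposition~\ref{prop:fo} also bounds the size of the minimal structures violating an FO-rewritable sentence, by a fourfold exponential in the size of the sentence. We have not tried to optimise this bound. It would be interesting to know whether Datalog-rewritability can be read off $T_\Phi$ in a similar way.

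\end{document}
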